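\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Minimal sections of $\ell_p^n$ balls]{Minimal planar sections of $\ell_p^n$ balls and minimal sections of the cross-polytope in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find the central planar sections of least area of the unit ball of $\ell_p^n$ for all $0<p<2$, and the central sections of codimension two of least volume of the cross-polytope. Both results come with equality cases and a dimension-free stability estimate. The first rests on a comparison theorem on the circle, which also settles Stolarsky's min-max problem for sums of $p$-th powers of distances in the range $1<p<2$.
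\end{abstract}

\maketitle

\section{Introduction}

Meyer and Pajor \cite{MP} proved in 1988 that, for $1\le p\le 2$, coordinate subspaces give the largest central sections of
$B_p^n\coloneqq\{x\in\R^n:\sum_j|x_j|^p\le1\}$, in every dimension. Caetano \cite{caetano} and Barthe \cite{barthe} extended this to $0<p<1$. The smallest sections are much less understood. Among lines, H\"older's inequality selects the main diagonals. Two further cases are known. We write $|\cdot|_k$ for the $k$-dimensional volume.

\begin{thm}[\cite{MP,koldobsky,CNT}]\label{th:known}
For $0<p<2$, the volume $|B_p^n\cap a^\perp|_{n-1}$ is minimal for $a=(1,\dots,1)$. For $p=1$, the area $|B_1^n\cap H|_2$ is minimal, among two-dimensional subspaces $H$, when the section is a regular $2n$-gon.
\end{thm}

The first statement is due to Meyer and Pajor for $p=1$ and to Koldobsky \cite{koldobsky} in general. The second is due to Chasapis, Nayar and Tkocz \cite{CNT}, whose paper also contains a proof by Nazarov. It relies on the section being a polygon. As far as we know, the minimum has remained unknown in all other cases with $2\le k\le n-2$, where $k$ is the dimension of the section. We refer to \cite{NT} for a survey. For recent progress on neighbouring questions, see \cite{BE} ($p>2$), \cite{vu} (the cube), \cite{AG} (the simplex) and \cite{BP} (restricted hyperplane sections).

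Throughout, $n\ge3$ and a \emph{plane} is a two-dimensional linear subspace of $\R^n$. Put
$$
H_n\coloneqq\operatorname{span}\left\{\left(\cos\tfrac{j\pi}{n}\right)_{j=1}^n,\ \left(\sin\tfrac{j\pi}{n}\right)_{j=1}^n\right\}.
$$
We call a plane \emph{regular} if it is the image of $H_n$ under a permutation and sign changes of the coordinates. Given a plane $H$, we denote by $v_1,\dots,v_n$ the orthogonal projections of the canonical basis onto $H$, and by $|v_j|$ their Euclidean norms.

Our first main result solves the planar problem in the whole range $0<p<2$.

\begin{thm}\label{th:planar}
Let $0<p<2$. For every plane $H$,
$$
|B_p^n\cap H|_2\ \ge\ |B_p^n\cap H_n|_2=\frac n4\int_0^{2\pi}\Big(\sum_{j=1}^n\big|\cos\big(\theta-\tfrac{j\pi}{n}\big)\big|^p\Big)^{-2/p}d\theta,
$$
with equality if and only if $H$ is regular. Moreover, if $|B_p^n\cap H|_2\le(1+\varepsilon)|B_p^n\cap H_n|_2$, then
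$$
\sum_{j=1}^n\Big(|v_j|-\sqrt{\tfrac2n}\Big)^2\le\frac{4\varepsilon}{2-p}.
$$
\end{thm}

Our second main result shows that the orthogonal complements of the same planes give the smallest sections of the cross-polytope in codimension two.

\begin{thm}\label{th:codim}
For every plane $H$,
$$
|B_1^n\cap H^\perp|_{n-2}\ \ge\ |B_1^n\cap H_n^\perp|_{n-2}
=\frac{2^{n-1}n}{\pi\,(n-2)!}\int_0^1\frac{(1+u)(1-u)^{2n-3}}{1-u^{2n}}\,du,
$$
with equality if and only if $H$ is regular. Moreover, if $|B_1^n\cap H^\perp|_{n-2}\le(1+\varepsilon)|B_1^n\cap H_n^\perp|_{n-2}$, then
$$
\sum_{j=1}^n\Big(|v_j|^2-\frac2n\Big)^2\le750\,\varepsilon .
$$
\end{thm}

Together with Theorem \ref{th:known}, these results give the minimal sections of every dimension of $B_p^4$ for $0<p<2$, and of $B_1^5$. They parallel the theorem of Chakerian and Filliman \cite{CF} on the largest projections of the cube in dimensions $2$ and $n-2$.

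Theorem \ref{th:planar} follows from a comparison of potentials on the unit circle $\T\subset\mathbb C$. Let $\lambda$ be the uniform probability measure on $\T$, and $\mu_n$ the uniform probability measure on the $n$-th roots of unity. For a probability measure $\mu$ on $\T$, set
$$
U_\mu(\zeta)\coloneqq\int_\T|\zeta-\omega|^p\,d\mu(\omega),\qquad\zeta\in\T .
$$
The mean of $U_\mu$ does not depend on $\mu$. Our third result says that, among measures with $n$ atoms, $\mu_n$ has the flattest potential in the sense of the convex order.

\begin{thm}\label{th:circle}
Let $0<p<2$. Let $\mu$ be a probability measure supported on at most $n$ points of $\T$, which is not a rotation of $\mu_n$. Then
$$
\min U_\mu\le\min U_{\mu_n},\qquad \max U_\mu>\max U_{\mu_n},
$$
and, for every $C^2$ function $\Phi$ with $\Phi''>0$ on $[\min U_\mu,\max U_\mu]$,
$$
\int_\T\Phi(U_\mu)\,d\lambda>\int_\T\Phi(U_{\mu_n})\,d\lambda .
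$$
\end{thm}

The inequality between the maxima answers a question that goes back to Stolarsky \cite{stolarsky}: which $n$ points of $\T$ minimize $\max_\zeta\sum_j|\zeta-z_j|^p$? Three points are treated in \cite{stolarsky,NR}. For $0<p\le1$ the kernel is a concave function of the arc length, and the answer follows from the theorem of Hardin, Kendall and Saff \cite{HKS}, which had been conjectured by Ambrus, Ball and Erd\'elyi \cite{ABE}. For $1<p<2$ concavity is lost, and to our knowledge the problem was open; see \cite{AN} for a discussion. We record the answer together with two other consequences.

\begin{cor}\label{cor}
Let $0<p<2$ and $2<q<\infty$.
\begin{enumerate}
\item[(i)] For all $z_1,\dots,z_n\in\T$,
$$
\max_{\zeta\in\T}\sum_{j=1}^n|\zeta-z_j|^p\ge\sum_{j=1}^n\Big(2\sin\frac{(2j-1)\pi}{2n}\Big)^p,
$$
with equality if and only if the $z_j$ are the vertices of a regular $n$-gon.
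\item[(ii)] The least distortion of a linear embedding of the Euclidean plane into $\ell_p^n$ equals
$$
\Big(\sum_{j=1}^n\sin^p\frac{(2j-1)\pi}{2n}\Big)^{1/p}\Big(\sum_{j=1}^{n-1}\sin^p\frac{j\pi}{n}\Big)^{-1/p}.
$$
\item[(iii)] The perimeter of the orthogonal projection of $B_q^n$ onto a plane $H$ is maximal if and only if $H$ is regular.
\end{enumerate}
\end{cor}

Our stability estimates are modelled on the quantitative form of Ball's cube slicing theorem \cite{ball} due to Melbourne and Roberto \cite{MR}. One writes the volume as an integral (in Theorem \ref{th:codim}, of a product of characteristic functions), separates the coordinates by an inequality between means, and keeps the deficit in that step. The deficit then gives both stability and the equality cases.

For a plane, the inequality between means only controls the lengths of the $v_j$. Their directions require an extremal inequality on the circle, and several classical ideas enter there. Lemma \ref{lem:szego} is one step of the Schur--Cohn recursion for Bernstein--Szeg\H{o} weights (see \cite{simon}). The test sets in the proof of Theorem \ref{th:circle} are those of Boole's identity \cite{boole,loomis}. Lemma \ref{lem:harmonic} starts like the quadratic form proof of the Caro--Wei bound in graph theory (compare \cite{MS}). It continues with a Blaschke product, a tool already used for polarization in \cite{ABE}.

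\medskip

Sections \ref{sec:planar}, \ref{sec:codim} and \ref{sec:circle} contain, in turn, the proofs of Theorem \ref{th:planar} (with Corollary \ref{cor}), Theorem \ref{th:codim} and Theorem \ref{th:circle}.

\section{Planar sections: Proof of Theorem \ref{th:planar}}\label{sec:planar}

In this section we take Theorem \ref{th:circle} for granted. We begin with notation that will also serve in the next section.

Choose an orthonormal basis of $H$, thereby identifying $H$ with $\mathbb C$, and write
$$
v_j=\sqrt{t_j}\,e^{i\theta_j},\qquad\omega_j\coloneqq-e^{2i\theta_j},
$$
with $\theta_j$ arbitrary if $t_j=0$. The $t_j$ are the diagonal entries of an orthogonal projection of rank two, so $0\le t_j\le1$ and $\sum_jt_j=2$. The unit vector $y_\theta\in H$ of argument $\theta$ has coordinates
\begin{equation}\label{eq:coord}
\langle v_j,y_\theta\rangle=\sqrt{t_j}\cos(\theta-\theta_j),\qquad\text{where}\quad 2|\cos(\theta-\theta_j)|=|e^{2i\theta}-\omega_j| .
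\end{equation}
For $H_n$ we may take $v_j=\sqrt{2/n}\,e^{ij\pi/n}$. Since $\omega_j$ determines $\theta_j$ modulo $\pi$, the plane $H$ is regular if and only if $t_j=2/n$ for all $j$ and $\omega_1,\dots,\omega_n$ are the vertices of a regular $n$-gon.

Put $\gamma=p/2\in(0,1)$, $x_j=nt_j/2$ and
$$
M\coloneqq\frac1n\sum_{j=1}^nx_j^\gamma,\qquad\mu\coloneqq\frac1{nM}\sum_{j=1}^nx_j^\gamma\,\delta_{\omega_j}.
$$
The $x_j$ have average $1$, so $M\le1$, with equality only if they are all equal. By \eqref{eq:coord},
\begin{equation}\label{eq:norm}
\|y_\theta\|_p^p=C\,M\,U_\mu(e^{2i\theta}),\qquad C\coloneqq2^{-p}n(2/n)^{\gamma}.
\end{equation}
In particular $U_\mu>0$. In polar coordinates,
$$
|B_p^n\cap H|_2=\frac12\int_0^{2\pi}\|y_\theta\|_p^{-2}\,d\theta=\pi(CM)^{-2/p}\int_\T U_\mu^{-2/p}\,d\lambda .
$$
When $H$ is regular, $M=1$ and $\mu$ is a rotation of $\mu_n$, and the first integral gives the value stated in the theorem. For general $H$, Theorem \ref{th:circle} with $\Phi(u)=u^{-2/p}$ yields
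\begin{equation}\label{eq:planar-deficit}
|B_p^n\cap H|_2\ge M^{-2/p}\,|B_p^n\cap H_n|_2\ge|B_p^n\cap H_n|_2 .
\end{equation}
If both inequalities are equalities, then all $t_j$ equal $2/n$ and $\mu$ is a rotation of $\mu_n$. That is, $H$ is regular.

Now assume that $|B_p^n\cap H|_2\le(1+\varepsilon)|B_p^n\cap H_n|_2$. By \eqref{eq:planar-deficit}, $M\ge(1+\varepsilon)^{-\gamma}\ge1-\gamma\varepsilon$. We use the refined Young inequality of \cite{KM},
$$
\gamma x+1-\gamma-x^\gamma\ge\min(\gamma,1-\gamma)\,(\sqrt x-1)^2,\qquad x\ge0 .
$$
It reads $1-2\gamma+2\gamma\sqrt x\ge x^\gamma$ if $\gamma\le\frac12$, and $(2\gamma-1)x+2(1-\gamma)\sqrt x\ge x^\gamma$ if $\gamma\ge\frac12$. Both are instances of the arithmetic-geometric mean inequality. Averaging over $x=x_j$, we get
$$
\gamma\varepsilon\ge1-M\ge\frac{\gamma(1-\gamma)}{n}\sum_{j=1}^n(\sqrt{x_j}-1)^2=\frac{\gamma(1-\gamma)}{2}\sum_{j=1}^n\Big(|v_j|-\sqrt{\tfrac2n}\Big)^2 .
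$$
Since $2/(1-\gamma)=4/(2-p)$, the theorem is proved.

\begin{proof}[Proof of Corollary \ref{cor}]
We shall see in Section \ref{sec:circle} that $U_{\mu_n}$ is minimal where $\zeta^n=1$ and maximal where $\zeta^n=-1$. So (i) is Theorem \ref{th:circle} for $\mu=\frac1n\sum_j\delta_{z_j}$.

For (ii), let $T\colon\R^2\to\R^n$ be linear and injective. Applying the identity in \eqref{eq:coord} to the rows of $T$, we see that $\|T(\cos\theta,\sin\theta)\|_p^p$ is a constant multiple of $U_\mu(e^{2i\theta})$, for some probability measure $\mu$ with at most $n$ atoms. The distortion of $T$ is therefore $(\max U_\mu/\min U_\mu)^{1/p}$. By Theorem \ref{th:circle} this is smallest for $\mu=\mu_n$, which is attained when $T$ is an isometry onto $H_n$.

For (iii), take $p=q/(q-1)\in(1,2)$. The projection has support function $\|y_\theta\|_p$. By \eqref{eq:norm}, its perimeter is $2\pi(CM)^{1/p}\int_\T U_\mu^{1/p}d\lambda$. We conclude as in \eqref{eq:planar-deficit}, with $\Phi(u)=-u^{1/p}$.
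\end{proof}

\section{Codimension two: Proof of Theorem \ref{th:codim}}\label{sec:codim}

We first recall the Fourier formula for the volume, in the spirit of \cite{ball,MP,koldobsky}. The function
$$
g(y)\coloneqq\int_{H^\perp}e^{-\|x+y\|_1}\,dx,\qquad y\in H,
$$
is continuous and integrable, and $g(0)=(n-2)!\,|B_1^n\cap H^\perp|_{n-2}$. Its Fourier transform is
$$
\int_Hg(y)e^{-i\langle y,\xi\rangle}dy=\prod_{j=1}^n\frac{2}{1+\langle v_j,\xi\rangle^2},\qquad\xi\in H.
$$
This is integrable, because two of the $v_j$ are linearly independent. Fourier inversion at $0$ and polar coordinates give
\begin{equation}\label{eq:fourier}
|B_1^n\cap H^\perp|_{n-2}=\frac{2^{n-1}}{\pi\,(n-2)!}\int_0^\infty J(r)\,r\,dr,
\end{equation}
where
$$
J(r)\coloneqq\frac1{2\pi}\int_0^{2\pi}\prod_{j=1}^n\frac{1}{1+r^2t_j\cos^2(\theta-\theta_j)}\,d\theta .
$$
We shall show that regular planes minimize $J(r)$ for each $r>0$.

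We deal with the directions first. Fix $r>0$, and put $s_j=\sqrt{1+r^2t_j}$ and
$$
Q(z)\coloneqq\prod_{j=1}^n\frac{(s_j+1)-(s_j-1)\overline{\omega_j}\,z}{2}=a_0+a_1z+\dots+a_nz^n .
$$
At $z=e^{2i\theta}$, the $j$-th factor has squared modulus $1+(s_j^2-1)\cos^2(\theta-\theta_j)$. Hence $J(r)=\int_\T|Q|^{-2}d\lambda$. As $Q$ has no zero in the closed unit disc, Lemma \ref{lem:szego} below gives
\begin{equation}\label{eq:J}
\frac1{J(r)}\le|a_0|^2-|a_n|^2=4^{-n}\Big(\prod_j(s_j+1)+\prod_j(s_j-1)\Big)\Big(\prod_j(s_j+1)-\prod_j(s_j-1)\Big).
\end{equation}

Next we deal with the lengths. Each bracket in \eqref{eq:J} is a linear combination, with non-negative coefficients, of the elementary symmetric polynomials in $s_1,\dots,s_n$. By Maclaurin's inequalities, it does not decrease when every $s_j$ is replaced by $\bar s\coloneqq\frac1n\sum_js_j$. Thus
$$
J(r)\ge\frac1{D(\bar s)},\qquad D(s)\coloneqq4^{-n}\big((s+1)^{2n}-(s-1)^{2n}\big).
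$$
Put $s_*=\sqrt{1+2r^2/n}$. Since $\frac1n\sum_js_j^2=s_*^2$, we have
\begin{equation}\label{eq:variance}
s_*-\bar s=\frac1{2ns_*}\sum_{j=1}^n(s_j-s_*)^2\ge0 .
\end{equation}
With $u=\frac{s-1}{s+1}$ one has $D(s)/(s+1)^{2n-1}=2\cdot4^{-n}(1+u+\dots+u^{2n-1})$, which increases with $s\ge1$. By Bernoulli's inequality, it follows that
\begin{equation}\label{eq:J-deficit}
J(r)\ge\frac1{D(s_*)}\Big(\frac{s_*+1}{\bar s+1}\Big)^{2n-1}\ge\frac1{D(s_*)}\Big(1+(2n-1)\frac{s_*-\bar s}{\bar s+1}\Big).
\end{equation}

If $H$ is regular, then all $s_j$ equal $s_*$ and $Q=a_0+a_nz^n$. So $J(r)=1/D(s_*)$, by the equality case of Lemma \ref{lem:szego}. Therefore regular planes minimize \eqref{eq:fourier}. Using $r\,dr=\frac n2s_*\,ds_*$ and the substitution $u=\frac{s_*-1}{s_*+1}$, the minimal value of the integral in \eqref{eq:fourier} is
$$
I_n\coloneqq\int_0^\infty\frac{r\,dr}{D(s_*)}=n\int_0^1\frac{(1+u)(1-u)^{2n-3}}{1-u^{2n}}\,du .
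$$
For a coordinate plane that integral equals $\frac1{2\pi}\big(\int_\R\frac{dx}{1+x^2}\big)^2=\frac\pi2$. Hence $I_n\le\pi/2$.

We turn to the quantitative statement. Let $\Delta=\sum_j(t_j-2/n)^2$ and $r\le1$. Then $s_j,\bar s,s_*\le\sqrt2$, and $|s_j-s_*|=r^2|t_j-2/n|/(s_j+s_*)$. So \eqref{eq:variance} gives
$$
(2n-1)\frac{s_*-\bar s}{\bar s+1}\ge\frac{2n-1}{n}\cdot\frac{r^4\Delta}{16\sqrt2\,(1+\sqrt2)}\ge\frac{r^4\Delta}{37}.
$$
Also $D(s_*)\le\big(\frac{s_*+1}2\big)^{2n}\le\big(1+\frac{r^2}{2n}\big)^{2n}\le e^{r^2}$. Integrating \eqref{eq:J-deficit}, and discarding the deficit for $r>1$, we obtain
$$
\int_0^\infty J(r)\,r\,dr\ge I_n+\frac\Delta{37}\int_0^1r^5e^{-r^2}dr=I_n+\frac{\Delta}{37}\Big(1-\frac5{2e}\Big)\ge I_n+\frac{0.08}{37}\,\Delta .
$$
If the left-hand side is at most $(1+\varepsilon)I_n$, then $\Delta\le\frac{37}{0.08}\cdot\frac\pi2\,\varepsilon\le750\,\varepsilon$.

Finally, suppose that $H$ is a minimizer. Taking $\varepsilon=0$ shows that $t_j=2/n$ for all $j$. Moreover, \eqref{eq:J} must be an equality for almost every $r>0$. For such an $r$, Lemma \ref{lem:szego} gives $Q=a_0+a_nz^n$. The zeros of $Q$, which are the points $\frac{s_*+1}{s_*-1}\omega_j$, then form a regular $n$-gon, and $H$ is regular. This completes the proof.

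\begin{lem}\label{lem:szego}
Let $Q(z)=a_0+\dots+a_nz^n$ have no zero in the closed unit disc (we allow $a_n=0$). Then $|a_n|<|a_0|$ and
$$
\int_\T\frac{d\lambda}{|Q|^2}\ge\frac1{|a_0|^2-|a_n|^2},
$$
with equality if and only if $Q(z)=a_0+a_nz^n$.
\end{lem}

\begin{proof}
If $a_n\ne0$, then $|a_0/a_n|$ is the product of the moduli of the zeros of $Q$. So $d\coloneqq|a_0|^2-|a_n|^2$ is positive in all cases. For a polynomial $R$ of degree at most $n$, write $R^*(z)=z^n\overline{R(1/\bar z)}$. Set
$$
R\coloneqq\overline{a_0}\,Q-a_nQ^*,\qquad X\coloneqq\frac1Q,\qquad Y\coloneqq\frac RQ=\overline{a_0}-a_n\frac{Q^*}Q .
$$
The function $Q^*/Q$ is holomorphic on the closed disc, has modulus one on $\T$, and equals $\overline{a_n}/a_0$ at the origin. The mean value property gives
$$
\int_\T|Y|^2d\lambda=|a_0|^2-2|a_n|^2+|a_n|^2=d .
$$
On $\T$ we have $Q^*/|Q|^2=z^n/Q$, whose mean is zero. Therefore $\int_\T Y\overline X\,d\lambda=\overline{a_0}\,\overline{X(0)}=1$, and
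$$
\int_\T|X|^2d\lambda-\frac1d=\int_\T\Big|X-\frac Yd\Big|^2d\lambda\ge0 .
$$
Equality holds exactly when $R$ is the constant $d$. In that case $R^*=dz^n$, and the identity $a_0R+a_nR^*=dQ$ gives $Q=a_0+a_nz^n$. Conversely, $R=d$ for such a $Q$.
\end{proof}

\section{Sums of distances: Proof of Theorem \ref{th:circle}}\label{sec:circle}

Write $\mu=\sum_{j=1}^Nm_j\delta_{\omega_j}$, with $N\le n$, $m_j>0$ and distinct $\omega_j\in\T$. The plan is to decompose the kernel into Poisson kernels, and to test all of them against one family of sets.

For $0<\rho<1$ and $\zeta\in\T$, let $P_\rho(\zeta)=(1-\rho^2)/|1-\rho\zeta|^2$. With $x=|1-\zeta|^2$ and $\sigma=(1-\rho)^2/\rho$, we have $|1-\rho\zeta|^2=\rho(\sigma+x)$. Hence
$$
\frac x{x+\sigma}=\frac{P_\rho(1)-P_\rho(\zeta)}{P_\rho(1)} .
$$
Insert this in the formula $x^{p/2}=\frac{\sin(\pi p/2)}\pi\int_0^\infty\frac x{x+\sigma}\sigma^{p/2-1}d\sigma$, valid for $0<p<2$. The map $\rho\mapsto\sigma$ is a diffeomorphism from $(0,1)$ onto $(0,\infty)$. So there is a measure $\eta$ on $(0,1)$, with a positive continuous density, such that
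\begin{equation}\label{eq:mixture}
U_\mu(\zeta)=\int_0^1\Big(P_\rho(1)-\sum_{j=1}^Nm_jP_\rho(\zeta\overline{\omega_j})\Big)d\eta(\rho).
\end{equation}
The integrand is non-negative. For $\mu_n$, the sum in \eqref{eq:mixture} equals $P_{\rho^n}(\zeta^n)$, as one sees from the Fourier series of $P_\rho$. Thus $U_{\mu_n}(\zeta)$ is a continuous, strictly increasing function of $|1-\zeta^n|$.

Now introduce the Herglotz transform of $\mu$ and its level sets on the circle,
$$
h(z)\coloneqq\sum_{j=1}^Nm_j\frac{\omega_j+z}{\omega_j-z},\qquad E_\tau\coloneqq\{\zeta\in\T:|h(\zeta)|>\tau\},\quad\tau>0,
$$
where $|h|=\infty$ at the atoms. Put also
$$
R_j(\rho)\coloneqq\Re h(\rho\omega_j)=\sum_{k=1}^Nm_kP_\rho(\omega_j\overline{\omega_k}),\qquad W(\rho)\coloneqq\sum_{j=1}^N\frac{m_j}{R_j(\rho)} .
$$
The same objects for $\mu_n$ carry a star. We have
$$
h^*(z)=\frac{1+z^n}{1-z^n},\qquad W^*(\rho)=\frac{1-\rho^n}{1+\rho^n}.
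$$
On $\T$, $|h^*|$ is a strictly decreasing function of $|1-\zeta^n|$. So for every $c\in(\min U_{\mu_n},\max U_{\mu_n})$ there is a $\tau>0$ with $E_\tau^*=\{U_{\mu_n}<c\}$.

By Lemma \ref{lem:boole} below, $E_\tau$ and $E_\tau^*$ have the same measure, and
$$
\int_{E_\tau}\sum_jm_jP_\rho(\zeta\overline{\omega_j})\,d\lambda(\zeta)\ge1-\frac2\pi\arctan\big(\tau W(\rho)\big),
$$
with equality for $\mu_n$. By Lemma \ref{lem:harmonic} below, $W\le W^*$. The two functions are continuous, and they are not identical because $\mu$ is not a rotation of $\mu_n$. Integrating with respect to $\eta$ and using \eqref{eq:mixture}, we arrive at
\begin{equation}\label{eq:key}
\int_{E_\tau}U_\mu\,d\lambda+\delta(\tau)\le\int_{E_\tau^*}U_{\mu_n}\,d\lambda,
\end{equation}
where
$$
\delta(\tau)\coloneqq\frac2\pi\int_0^1\Big(\arctan\big(\tau W^*(\rho)\big)-\arctan\big(\tau W(\rho)\big)\Big)d\eta(\rho)>0 .
$$
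All three assertions follow from \eqref{eq:key}.

For $c\in(\min U_{\mu_n},\max U_{\mu_n})$, with $\tau$ chosen as above,
\begin{equation}\label{eq:hinge}
\int_\T(c-U_\mu)_+d\lambda\ge\int_{E_\tau}(c-U_\mu)\,d\lambda>\int_{E_\tau^*}(c-U_{\mu_n})\,d\lambda=\int_\T(c-U_{\mu_n})_+d\lambda .
\end{equation}
In particular $\min U_\mu<c$ for all such $c$, so $\min U_\mu\le\min U_{\mu_n}$.

Since $U_\mu$ and $U_{\mu_n}$ have the same mean, we may pass to complements in \eqref{eq:key}. These have measure $\frac2\pi\arctan\tau$, by Lemma \ref{lem:boole}. Hence
$$
\max U_\mu\ge\frac1{\lambda(\T\setminus E_\tau^*)}\int_{\T\setminus E_\tau^*}U_{\mu_n}\,d\lambda+\frac{\pi\,\delta(\tau)}{2\arctan\tau}.
$$
As $\tau\to0$, the set $\T\setminus E_\tau^*$ shrinks to $\{\zeta^n=-1\}$. Fatou's lemma then gives
$$
\max U_\mu\ge\max U_{\mu_n}+\int_0^1(W^*-W)\,d\eta>\max U_{\mu_n}.
$$

Lastly, the inequality $\int(c-U_\mu)_+d\lambda\ge\int(c-U_{\mu_n})_+d\lambda$ holds for every real $c$. Indeed, it is trivial for $c\le\min U_{\mu_n}$, and it follows from the equality of the means for $c\ge\max U_{\mu_n}$. The interval $[a,b]=[\min U_\mu,\max U_\mu]$ contains the values of both potentials, and on it
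$$
\Phi(u)=\Phi(b)+\Phi'(b)(u-b)+\int_a^b(c-u)_+\Phi''(c)\,dc .
$$
The affine part has the same integral for both potentials, and \eqref{eq:hinge} is strict on an interval of values of $c$. Hence $\int\Phi(U_\mu)\,d\lambda>\int\Phi(U_{\mu_n})\,d\lambda$. It only remains to prove the two lemmas.

\begin{lem}\label{lem:boole}
For all $\tau>0$ and $0<\rho<1$, we have $\lambda(E_\tau)=1-\frac2\pi\arctan\tau$ and
$$
\sum_{j=1}^Nm_j\int_{E_\tau}P_\rho(\zeta\overline{\omega_j})\,d\lambda(\zeta)\ge1-\frac2\pi\arctan\big(\tau W(\rho)\big).
$$
Equality holds when $\mu=\mu_n$.
\end{lem}

\begin{proof}
The rational function $h$ has positive real part in the open disc, is purely imaginary on $\T$ away from the atoms, and satisfies $h(0)=1$. For $w=x+iy$ with $x>0$, let
$$
\alpha(w)\coloneqq\arg(w+i\tau)-\arg(w-i\tau)=\arctan\frac{\tau+y}x+\arctan\frac{\tau-y}x .
$$
This is the angle under which the segment $[-i\tau,i\tau]$ is seen from $w$. The function $u\coloneqq1-\frac1\pi\,\alpha\circ h$ is bounded and harmonic in the disc. Outside a finite set, its boundary values are $1$ on $E_\tau$ and $0$ elsewhere. So $u$ is the Poisson integral of the indicator of $E_\tau$. This gives
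$$
\lambda(E_\tau)=u(0)=1-\frac2\pi\arctan\tau,\qquad\int_{E_\tau}P_\rho(\zeta\overline{\omega_j})\,d\lambda(\zeta)=u(\rho\omega_j).
$$
For fixed $x$, the function $y\mapsto\alpha(x+iy)$ is even. Its derivative $\frac x{x^2+(\tau+y)^2}-\frac x{x^2+(\tau-y)^2}$ is negative for $y>0$. Therefore $\alpha(w)\le2\arctan(\tau/\Re w)$, and by the concavity of $\arctan$ on $(0,\infty)$,
$$
\sum_jm_ju(\rho\omega_j)\ge1-\frac2\pi\sum_jm_j\arctan\frac\tau{R_j(\rho)}\ge1-\frac2\pi\arctan\big(\tau W(\rho)\big).
$$
For $\mu_n$, the number $h^*(\rho\omega_j)=\frac{1+\rho^n}{1-\rho^n}$ is real and does not depend on $j$, so both steps are equalities.
\end{proof}

\begin{lem}\label{lem:harmonic}
For all $0<\rho<1$,
$$
W(\rho)\le\frac{1-\rho^n}{1+\rho^n}.
$$
If equality holds for every $\rho$, then $\mu$ is a rotation of $\mu_n$.
\end{lem}

\begin{proof}
Fix $\rho$ and drop it from the notation. Let $A_{jk}=P_\rho(\omega_j\overline{\omega_k})$, a symmetric matrix with positive entries, and let $w_j=m_j/R_j$, so that $W=\sum_jw_j$. Since $R_j=\sum_kA_{jk}m_k$,
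\begin{equation}\label{eq:carowei}
W-\sum_{j,k}A_{jk}w_jw_k=\frac12\sum_{j,k}A_{jk}m_jm_k\Big(\frac1{R_j}-\frac1{R_k}\Big)^2\ge0 .
\end{equation}
We bound the quadratic form from below in the Hardy space $H^2$ of the disc. Let $z_j=\sqrt\rho\,\omega_j$ and
$$
F(z)\coloneqq\sum_{j=1}^N\frac{w_j}{1-\overline{z_j}z},\qquad b(z)\coloneqq\prod_{j=1}^N\frac{z_j-z}{1-\overline{z_j}z},\qquad G\coloneqq1-\overline{b(0)}\,b .
$$
The function $(1-\overline{z_j}z)^{-1}$ is the reproducing kernel at $z_j$, and $\Re\frac1{1-\rho\zeta}=\frac12(1+P_\rho(\zeta))$ for $\zeta\in\T$. By \eqref{eq:carowei},
$$
\|F\|^2=\sum_{j,k}\frac{w_jw_k}{1-z_j\overline{z_k}}=\frac12\Big(W^2+\sum_{j,k}A_{jk}w_jw_k\Big)\le\frac{W^2+W}2 .
$$
Since $G(z_j)=1$ for all $j$, we have $\langle G,F\rangle=W$. Since $|b|=1$ on $\T$, we have $\|G\|^2=1-|b(0)|^2=1-\rho^N$. The Cauchy--Schwarz inequality gives $2W^2\le(1-\rho^N)(W^2+W)$, that is,
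$$
W\le\frac{1-\rho^N}{1+\rho^N}\le\frac{1-\rho^n}{1+\rho^n}.
$$

Suppose that equality holds for every $\rho$. Then \eqref{eq:carowei} vanishes, so $R_j=1/W$ for all $j$. Writing $\widehat\mu(l)=\sum_jm_j\omega_j^l$, we get
$$
1+2\sum_{l\ge1}\rho^l|\widehat\mu(l)|^2=\sum_jm_jR_j=\frac{1+\rho^n}{1-\rho^n}=1+2\sum_{l\ge1}\rho^{nl}
$$
for all $\rho\in(0,1)$. Comparing coefficients, $|\widehat\mu(n)|=1$ and $\widehat\mu(l)=0$ for $0<l<n$. The first condition says that $\mu$ is supported on a rotated copy of the $n$-th roots of unity, and the second that it is uniform there.
\end{proof}

\begin{remark}
The sets $E_\tau$ do not depend on $\rho$, which is why the Poisson kernels can be superposed. The homogeneity of $|x|^p$ is used as well: in \eqref{eq:norm} it turns the lengths $|v_j|$ into the masses of a single measure. In the Fourier formula for sections of codimension two the lengths change the shape of the kernel, and we handled this only for $p=1$, where the integrand is rational. Our arguments do not determine the minimal sections of codimension two for $p\ne1$, nor those of dimension $3\le k\le n-3$.
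\end{remark}

\end{document}
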